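\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the fractional averaging theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
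\maketitle

\begin{abstract}
We give a short proof of the averaging theorem of Hairer and Li for fully coupled
slow/fast systems whose slow variable is driven by a fractional Brownian motion
with $H>\frac12$. Only the H\"older regularity of the driver is used, and stochastic
sewing is replaced by one martingale estimate on the fast time scale. The proof
also applies to each fixed driving path and gives an explicit rate of convergence.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the behaviour, as $\eps\to0$, of the system
\begin{equation}\label{e:system}
\begin{aligned}
dx^\eps_t&=f(x^\eps_t,y^\eps_t)\,dB_t+g(x^\eps_t,y^\eps_t)\,dt\;,
 & x^\eps_0&=x_0\in\R^d\;,\\
dy^\eps_t&=\frac1\eps V_0(x^\eps_t,y^\eps_t)\,dt
 +\frac1{\sqrt\eps}\sum_{j=1}^{\hat m}V_j(x^\eps_t,y^\eps_t)\circ dW^j_t\;,
 & y^\eps_0&=y_0\in\CY\;,
\end{aligned}
\end{equation}
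on a fixed time interval $[0,T]$. Here $B$ is an $m$-dimensional fractional Brownian
motion (fBm) with Hurst parameter $H\in(\frac12,1)$, $W$ is an independent Wiener process,
the $V_j(x,\cdot)$ are vector fields on a compact manifold $\CY$, and the integral
against $B$ is a Young integral. Let $\mu^x$ be the invariant measure of the second
equation with the slow variable held at $x$. Set $\bar f(x)=\int f(x,y)\,\mu^x(dy)$
and define $\bar g$ likewise. The averaged equation is
\begin{equation}\label{e:averaged}
d\bar x_t=\bar f(\bar x_t)\,dB_t+\bar g(\bar x_t)\,dt\;,\qquad \bar x_0=x_0\;.
\end{equation}
The following is the main theorem of Hairer and Li \cite[Thm~B and Sec.~4.1]{HL20}.
The hypotheses are theirs. They obtain some exponent $\kappa>0$, whereas we
give an explicit range.

\begin{maintheorem}\label{thm:fbm}
Under Assumption~\ref{ass:main} below, equation \eqref{e:averaged} has a unique solution
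and, for all $0<\alpha<H$ and $0<\kappa<H-(\alpha\vee\frac12)$,
\begin{equation}\label{e:rate}
\lim_{\eps\to0}\P\bigl(|x^\eps-\bar x|_\alpha>\eps^\kappa\bigr)=0\;.
\end{equation}
In particular, $x^\eps\to\bar x$ in probability in $\CC^\alpha$ for every $\alpha<H$.
\end{maintheorem}

The difficulty is that the H\"older norms of $y^\eps$ diverge, so that Young's inequality
on $[0,T]$ gives no uniform control of $\int f(x^\eps,y^\eps)\,dB$. In \cite{HL20} the
missing cancellations are extracted with the help of the Gaussian structure of $B$. Its
increments are split into a smooth part and a part independent of the past, a new integral
is built from this splitting by L\^e's stochastic sewing lemma \cite{Le}, and that integral
is identified with Young's. The hypotheses of the sewing lemma are then verified
by means of a family of random evolution operators.

All of these steps can be omitted, because the randomness of $W$ already produces enough
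cancellation. We regard the whole path of $B$ as known at time $0$ and prove
the following stronger statement.

\begin{maintheorem}\label{thm:path}
Let Assumption~\ref{ass:main} hold and let $\frac12<\alpha<\beta<1$. Let $W$ be a Wiener
process for a filtration $(\CF_t)$, and let $B$ be any $\CF_0$-measurable path,
possibly deterministic, which lies in $\CC^\beta([0,T],\R^m)$. Then \eqref{e:averaged} has a
unique solution, and any solutions of \eqref{e:system} satisfy \eqref{e:rate}
for all $0<\kappa<\beta-\alpha$.
\end{maintheorem}

\begin{remark}
Whether $B$ can be replaced by a fixed path is asked in the introduction of \cite{HL20},
in connection with a separate result on general mixing processes without feedback.
Theorem~\ref{thm:path} gives a positive answer for elliptic diffusions, with or without
feedback. General mixing processes are not considered here.
\end{remark}

\begin{remark}
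For $\alpha\ge\frac12$ the threshold $H-\alpha$ in Theorem~\ref{thm:fbm} cannot be raised.
Take $y^\eps=\eps^{-1/2}W$ on the circle, $f(x,y)=\cos y$ and $g=0$, so that $\bar x\equiv x_0$.
Then $|x^\eps-\bar x|_\alpha\ge\eps^{-\alpha}|x^\eps_\eps-x_0|$, and by scaling the right-hand
side has the law of $\eps^{H-\alpha}|\int_0^1\cos(W_r)\,dB_r|$.
\end{remark}

The stochastic sewing method of \cite{HL20} was extended to fractional fast dynamics by
Li and Sieber \cite{LS}. Without feedback, fluctuations of order $\eps^{H-1/2}$ are
described in \cite{HL22,LPSY}. If $f$ does not depend on $y$, only the drift has to be
averaged and classical methods apply, see for example \cite{PIX,Long,Xu}, and
\cite{LLPX} for deterministic rough drivers. We know of no earlier proof of
Theorem~\ref{thm:fbm} that avoids stochastic sewing.

The individual devices that we use are not new. Freezing the slow variable on short intervals
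goes back to Khasminskii \cite{Kh}, and working conditionally on an irregular driver is the
point of view of \cite{FHL}. Splitting a sum into martingales and conditional expectations
given the distant past is familiar from McLeish's mixingales \cite{McL}, and also underlies
the shifted sewing lemmas of \cite{Ger,MP}. Our formula \eqref{e:Duhamel} is a
continuous-time counterpart of the telescoping comparison between the true and the frozen
fast dynamics in \cite{HL20}. The use of the Poisson equation to differentiate $\bar f$ is
in the spirit of \cite{PV}.

\subsection{Outline of the article}

The slow variable solves the averaged equation up to the additive residual
\begin{equation}\label{e:residual}
R^\eps_t=\int_0^t\tilde f(x^\eps_r,y^\eps_r)\,dB_r+\int_0^t\tilde g(x^\eps_r,y^\eps_r)\,dr\;,
\qquad \tilde f=f-\bar f\;,\quad\tilde g=g-\bar g\;.
\end{equation}
Section~\ref{sec:det} shows that it suffices to bound $R^\eps$. Section~\ref{sec:fast}
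derives what we need about the frozen fast dynamics from the Schauder and Harnack estimates.

The averaging argument is in Section~\ref{sec:averaging}. We cut time into blocks of length $\eps$.
On a single block Young's inequality loses nothing, and the increment of $R^\eps$ has size
$\eps^\beta$. Its conditional expectation, given the state of the system about $|\log\eps|$
blocks earlier, has size $\eps^{2\beta}|\log\eps|$. Up to logarithms, the sum over all
blocks therefore consists of martingales of size $\eps^{\beta-1/2}$ and a bias of size
$\eps^{2\beta-1}$. Both are small since $\beta>\frac12$.

\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\rho$ is the Riemannian distance on $\CY$.
\item For a path $z$, $|z|_{\infty,I}$ and $|z|_{\alpha,I}$ are its supremum norm and its
$\alpha$-H\"older seminorm on an interval $I$ of length $|I|$. We omit $I$ when it is the
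whole time interval.
\item For a function $\phi$ on $\CY$, $|\phi|_\infty$, $|\phi|_{\Lip}$ and $|\phi|_{\CC^k}$ are
its supremum norm, Lipschitz constant and $\CC^k$ norm. Operators act on vector-valued
functions componentwise.
\item $\BC^k$ consists of the $\CC^k$ functions whose derivatives of orders $0,\dots,k$ are bounded.
\item Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\CY$, the coefficients, $T$,
the exponents (including $p$), and the bound $K$ on the driver introduced below, but on nothing else.
\end{itemize}

\section{A deterministic stability estimate}\label{sec:det}

We recall Young's inequality \cite{Young}. If $\psi\in\CC^\gamma(I)$ and $b\in\CC^\beta(I)$ with
$\gamma+\beta>1$, then the Riemann sums for $\int\psi\,db$ converge and
\begin{equation}\label{e:Young}
\Bigl|\int^{\,\cdot}\psi\,db\Bigr|_{\beta,I}\lesssim
\bigl(|\psi|_{\infty,I}+|I|^\gamma|\psi|_{\gamma,I}\bigr)\,|b|_{\beta,I}\;.
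\end{equation}
If $|I|\le1$, the right-hand side also bounds every Riemann sum over $I$.
The next lemma is a standard consequence, and a variant of the residual bound in
\cite[Sec.~2]{HL20} that allows a Lipschitz drift.

\begin{lemma}\label{lem:stability}
Let $F$, $DF$ and $G$ be bounded and Lipschitz. Let $\alpha\in(\frac12,1)$, $|b|_\alpha\le K$,
$R_0=0$ and $|R|_\alpha\le1$. If $z\in\CC^\alpha$ solves
\[
z_t=z_0+R_t+\int_0^tF(z_r)\,db_r+\int_0^tG(z_r)\,dr
\]
on $[0,T]$, and $\bar z\in\CC^\alpha$ solves the same equation without $R$, then
$|z-\bar z|_\alpha\lesssim|R|_\alpha$.
\end{lemma}

\begin{proof}
Let $I=[s,s+\tau]$ with $\tau\le1$. By \eqref{e:Young},
$|z|_{\alpha,I}\lesssim1+\tau^\alpha|z|_{\alpha,I}$, and the same holds for $\bar z$.
Hence $|z|_{\alpha,I}+|\bar z|_{\alpha,I}\lesssim1$ if $\tau$ is small.
Put $e=z-\bar z$ and $A_t=\int_0^1DF(\bar z_t+ue_t)\,du$. Then $F(z)-F(\bar z)=Ae$ and
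$|A|_{\infty,I}+|A|_{\alpha,I}\lesssim1$. Using \eqref{e:Young} again, together with
$|e|_{\infty,I}\le|e_s|+\tau^\alpha|e|_{\alpha,I}$, we get
\[
|e|_{\alpha,I}\lesssim|R|_\alpha+|e_s|+\tau^\alpha|e|_{\alpha,I}\;.
\]
For a sufficiently small fixed $\tau$, this gives
$|e|_{\alpha,I}+|e_{s+\tau}|\lesssim|R|_\alpha+|e_s|$.
Since $e_0=0$, at most $\lceil T/\tau\rceil$ iterations prove the claim.
\end{proof}

\section{The fast variable}\label{sec:fast}

\subsection{Assumptions and notion of solution}

Throughout, $\CY$ is a smooth compact Riemannian manifold without boundary. It is
connected, as is necessary for $\mu^x$ to be unique.

\begin{assumption}\label{ass:main}
As functions on $\R^d\times\CY$, $g$ is bounded and Lipschitz, $f$ and $V_0$ are in $\BC^2$,
and $V_1,\dots,V_{\hat m}$ are in $\BC^3$. For some $\lambda>0$, one has
$\sum_{j\ge1}\langle v,V_j(x,y)\rangle^2\ge\lambda|v|^2$ for all $x$, $y$ and $v\in T_y\CY$.
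\end{assumption}

Write $\CL^x=V_0(x,\cdot)+\frac12\sum_{j\ge1}V_j(x,\cdot)^2$, and let $\CP^x_t$ be the Markov
semigroup with this generator. Neither depends on $\eps$. In a fixed finite atlas, $\CL^x$ is
uniformly elliptic and its coefficients are of class $\BC^2$ jointly in $(x,y)$. In particular,
\begin{equation}\label{e:generators}
|(\CL^{x'}-\CL^x)\phi|_\infty\lesssim|x'-x|\,|\phi|_{\CC^2}\;.
\end{equation}

For a driver in $\CC^\beta$, a solution of \eqref{e:system} is an adapted pair whose paths are
H\"older continuous of some order greater than $1-\beta$. By \eqref{e:Young}, $x^\eps$ then
lies in $\CC^\beta$. It has no quadratic variation, so the It\^o form of the fast equation is
\begin{equation}\label{e:Ito}
d\phi(y^\eps_t)=\frac1\eps(\CL^{x^\eps_t}\phi)(y^\eps_t)\,dt
+\frac1{\sqrt\eps}\sum_{j\ge1}\bigl(V_j(x^\eps_t,\cdot)\phi\bigr)(y^\eps_t)\,dW^j_t\;,
\qquad\phi\in\CC^2(\CY)\;.
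\end{equation}
As in \cite{HL20}, well-posedness for fBm follows from \cite[Thm~2.2]{GN} after embedding $\CY$
in a Euclidean space. Our argument applies to any solution.

Suppose that $Y$ satisfies \eqref{e:Ito} with $\eps=1$ and with any continuous adapted process,
for instance a constant, in place of $x^\eps$. Taking for $\phi$ the coordinates of a smooth
embedding of $\CY$, the Burkholder--Davis--Gundy inequality gives, for all $p\ge1$,
\begin{equation}\label{e:increments}
\|\rho(Y_t,Y_s)\|_p\lesssim|t-s|^{1/2}\;,\qquad|t-s|\le1\;.
\end{equation}

\subsection{Smoothing and ergodicity of the frozen semigroup}

For continuous $\phi$, the function $u(t,y)=\CP^x_t\phi(y)$ is continuous for $t\ge0$ and is
a classical solution of $\partial_tu=\CL^xu$ for $t>0$. We use three textbook estimates.
Their constants depend only on the ellipticity and on the bounds for the coefficients,
so they are uniform in $x$.
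\begin{enumerate}
\item[(i)] The interior parabolic Schauder estimate \cite[Ch.~3]{Friedman}: for $t\in(0,1]$,
\[
|\nabla u(t,y)|+|\nabla^2u(t,y)|\lesssim
t^{-1}\sup\bigl\{|u(s,z)|:0\le s\le t,\ \rho(y,z)\le\sqrt t\bigr\}\;.
\]
\item[(ii)] The parabolic Harnack inequality \cite{KS}, chained along finitely many charts:
if $\phi\ge0$, then $\sup\CP^x_1\phi\le C\inf\CP^x_2\phi$.
\item[(iii)] The elliptic Schauder estimate \cite[Ch.~6]{GT}: if $w$ and $\CL^xw$ are in
$\CC^2$, then $w\in\CC^3$ and $|w|_{\CC^3}\lesssim|w|_\infty+|\CL^xw|_{\CC^2}$.
\end{enumerate}

Let $0\le\phi\le1$. Applying (ii) to $\phi$ and to $1-\phi$ and adding the results gives
$\sup\CP^x_2\phi-\inf\CP^x_2\phi\le1-1/C$. Thus $\CP^x_2$ strictly contracts oscillations.
It follows that the invariant probability measure $\mu^x$, which exists by compactness, is
unique, and that for some $c>0$
\begin{equation}\label{e:mixing}
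|\CP^x_t\phi|_\infty\lesssim e^{-2ct}|\phi|_\infty\qquad\text{whenever }\mu^x(\phi)=0\;.
\end{equation}
We fix this $c$ and set $\theta(t)=t^{-1/2}e^{-ct}$, which is integrable on $(0,\infty)$.

\begin{lemma}\label{lem:semigroup}
Let $\phi$ be Lipschitz with $\mu^x(\phi)=0$, and put $\phi_t=\CP^x_t\phi$. For all $t,\tau>0$,
\begin{align}
|\phi_t|_{\CC^2}&\lesssim\theta(t)\,|\phi|_{\Lip}\;,\label{e:sg1}\\
|\phi_{t+\tau}-\phi_t|_{\CC^2}&\lesssim\sqrt\tau\,\theta(t)\,|\phi|_{\CC^2}
\qquad\text{if }\phi\in\CC^2\;.\label{e:sg2}
\end{align}
\end{lemma}

\begin{proof}
For continuous $\psi$ with $\mu^x(\psi)=0$, we have
\begin{equation}\label{e:sg0}
|\CP^x_t\psi|_{\CC^2}\lesssim t^{-1}e^{-ct}|\psi|_\infty\;.
\end{equation}
For $t\le1$ this is (i). For $t\ge1$, write $\CP^x_t=\CP^x_1\CP^x_{t-1}$ and use (i) and
\eqref{e:mixing}. Since $|\phi|_\infty\lesssim|\phi|_{\Lip}$, this gives \eqref{e:sg1} for $t\ge1$.
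For $t\le1$, fix $y$ and apply (i) to $u(s,z)=\phi_s(z)-\phi(y)$. By \eqref{e:increments}, the
supremum in (i) is $\lesssim\sqrt t\,|\phi|_{\Lip}$, and \eqref{e:sg1} follows.

If $\phi\in\CC^2$, then $\mu^x(\CL^x\phi)=0$ and
$\phi_{t+\tau}-\phi_t=\int_t^{t+\tau}\CP^x_v\CL^x\phi\,dv$. So \eqref{e:sg2} follows from
\eqref{e:sg0} and $\int_t^{t+\tau}v^{-1}e^{-cv}\,dv\le2\sqrt\tau\,\theta(t)$.
\end{proof}

\subsection{Regularity of the averaged coefficients}

\begin{lemma}\label{lem:coefficients}
The functions $\bar g$, $\bar f$ and $D\bar f$ are bounded and Lipschitz.
\end{lemma}

\begin{proof}
For Lipschitz $\phi$, let $w=\int_0^\infty\CP^x_t(\phi-\mu^x(\phi))\,dt$. By \eqref{e:sg1},
$|w|_{\CC^2}\lesssim|\phi|_{\Lip}$ and $\CL^xw=\mu^x(\phi)-\phi$. Since
$\mu^{x+z}(\CL^{x+z}w)=0$, we obtain from \eqref{e:generators} that
\begin{equation}\label{e:measures}
\mu^{x+z}(\phi)-\mu^x(\phi)=\mu^{x+z}\bigl((\CL^{x+z}-\CL^x)w\bigr)=O\bigl(|z|\,|\phi|_{\Lip}\bigr)\;.
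\end{equation}
Hence the bounded functions $\bar f$ and $\bar g$ are Lipschitz.

Now take $\phi=f(x,\cdot)$. Then $|w|_{\CC^3}\lesssim1$ by (iii), so that
$\psi=D_xf(x,\cdot)+(D_x\CL^x)w$ satisfies $|\psi|_\infty+|\psi|_{\Lip}\lesssim1$.
Here $D_x$ acts on the coefficients of $\CL^x$ only. Using the identity in \eqref{e:measures},
then Taylor's formula, and then the bound in \eqref{e:measures} for $\psi$, we find
\begin{align*}
\bar f(x+z)-\bar f(x)&=\mu^{x+z}\bigl(f(x+z,\cdot)-f(x,\cdot)+(\CL^{x+z}-\CL^x)w\bigr)\\
&=\mu^{x+z}(\psi)\,z+O(|z|^2)=\mu^x(\psi)\,z+O(|z|^2)\;.
\end{align*}
So $D\bar f(x)=\mu^x(\psi)$ exists and is bounded. For $|z'|=|z|$, expanding $\bar f(x+z+z')$
once around $x$ and once around $x+z$ gives $(D\bar f(x+z)-D\bar f(x))z'=O(|z|^2)$.
Thus $D\bar f$ is Lipschitz.
\end{proof}

\section{Averaging along a fixed path}\label{sec:averaging}

We work in the setting of Theorem~\ref{thm:path}. The purpose of this section is to prove
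the following bound on the residual \eqref{e:residual}.

\begin{proposition}\label{prop:residual}
Suppose that $|B|_\beta\le K$ almost surely, for a constant $K$. Let $p\ge2$ and
$\alpha\in[\frac12,\beta]$. Then, for all sufficiently small $\eps$ and all $s,t\in[0,T]$,
\[
\|R^\eps_t-R^\eps_s\|_p\lesssim|\log\eps|\,\eps^{\beta-\alpha}\,|t-s|^\alpha\;.
\]
\end{proposition}

We assume its hypotheses until the end of Section~\ref{sec:sum}, and pass to the fast time scale.
For $t\in[0,T/\eps]$, put
\[
(X_t,Y_t,b_t,S_t)=(x^\eps_{\eps t},y^\eps_{\eps t},B_{\eps t},R^\eps_{\eps t})\;,\qquad
\E_t=\E(\,\cdot\mid\CF_{\eps t})\;,\qquad\delta=\eps^\beta\;.
\]
Then $|b|_\beta\le K\delta$ and $\eps\le\delta$. The process $Y$ satisfies \eqref{e:Ito} with
$\eps=1$, slow variable $X$ and a rescaled Wiener process, while
\[
dX=f(X,Y)\,db+\eps g(X,Y)\,dt\;,\qquad dS=\tilde f(X,Y)\,db+\eps\tilde g(X,Y)\,dt\;.
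\]
By Lemma~\ref{lem:coefficients}, $\tilde f$ and $\tilde g$ are bounded and Lipschitz.
We fix $\gamma\in(1-\beta,\frac12)$.

\subsection{The size of one block}

\begin{lemma}\label{lem:block}
For an interval $I\subset[0,T/\eps]$ with $|I|\le1$, let $\xi_I=1+|Y|_{\gamma,I}$.
Then $\|\xi_I\|_q\lesssim1$ for every $q\ge1$ and, for $\eps$ below a threshold that does
not depend on $I$,
\[
|X|_{\beta,I}+|S|_{\beta,I}\lesssim\delta\,\xi_I\;.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:increments} and Kolmogorov's criterion. By \eqref{e:Young},
\[
|X|_{\beta,I}+|S|_{\beta,I}\lesssim\delta\bigl(\xi_I+|X|_{\gamma,I}\bigr)
\le\delta\bigl(\xi_I+|X|_{\beta,I}\bigr)\;.
\]
The last term is finite, so it can be absorbed on the left when $\delta$ is small.
\end{proof}

\subsection{Conditioning on the distant past}

For integers $1\le k\le T/\eps$, set $Z_k=S_k-S_{k-1}$. We have just seen that
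$\|Z_k\|_p\lesssim\delta$. Conditioning gains almost a second factor $\delta$.

\begin{lemma}\label{lem:lag}
For integers $2\le N\le k\le T/\eps$, one has
$\|\E_{k-N}Z_k\|_p\lesssim\delta\,(e^{-cN}+N\delta)$.
\end{lemma}

\begin{proof}
Let $s=k-N$, $I=[k-1,k]$ and $\Delta=\sup_{v\in[s,k]}|X_v-X_s|$.
Lemma~\ref{lem:block}, applied to $N$ unit intervals, gives $\|\Delta\|_{2p}\lesssim N\delta$.

\medskip\noindent\emph{Step 1: freezing $X$ in the integrand.} Define
\[
Z'_k=\int_I\tilde f(X_s,Y_r)\,db_r+\eps\int_I\tilde g(X_s,Y_r)\,dr\;.
\]
For $r\in I$, the function $\chi_r=\tilde f(X_r,\cdot)-\tilde f(X_s,\cdot)$ on $\CY$ satisfies
$|\chi_r|_\infty+|\chi_r|_{\Lip}\lesssim\Delta$, since $f\in\BC^2$ and $\bar f$ is Lipschitz.
Moreover $|\chi_{r'}-\chi_r|_\infty\lesssim|X_{r'}-X_r|$. The path $r\mapsto\chi_r(Y_r)$
therefore has supremum norm and $\gamma$-H\"older seminorm $\lesssim(\delta+\Delta)\xi_I$ on $I$.
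The error in the drift term is $O(\eps\Delta)$. By \eqref{e:Young} and Cauchy--Schwarz,
\begin{equation}\label{e:freeze}
\|Z_k-Z'_k\|_p\lesssim\delta\,\|(\delta+\Delta)\xi_I\|_p\lesssim N\delta^2\;.
\end{equation}

\noindent\emph{Step 2: freezing $X$ in the fast dynamics.}
Let $\phi$ be either $\tilde f(X_s,\cdot)$ or $\tilde g(X_s,\cdot)$, so that $\mu^{X_s}(\phi)=0$.
Put $\phi_t=\CP^{X_s}_t\phi$ and $\Lambda_v=\CL^{X_v}-\CL^{X_s}$. By \eqref{e:generators},
$|\Lambda_v\psi|_\infty\lesssim\Delta|\psi|_{\CC^2}$ for $v\in[s,k]$.
Fix $r\in I$. Since $X_s$ is known at time $s$, we may apply It\^o's formula to
$v\mapsto\phi_{r-v}(Y_v)$ on $[s,r-\eta]$ for small $\eta>0$. The stochastic integral has a
bounded integrand, and the drift is $(\Lambda_v\phi_{r-v})(Y_v)$, which is
$O(\Delta\,\theta(r-v))$ by \eqref{e:sg1}. Letting $\eta\to0$, we obtain
\begin{equation}\label{e:Duhamel}
\E_s\phi(Y_r)=\E_sQ_r\;,\qquad\text{where}\quad
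Q_r=\phi_{r-s}(Y_s)+\int_s^r(\Lambda_v\phi_{r-v})(Y_v)\,dv\;.
\end{equation}
Write $Q^f$ and $Q^g$ for the two processes so defined. As $r-s\ge N-1\ge1$, we have
$\theta(r-s)\lesssim e^{-cN}$, and \eqref{e:sg1} gives
\begin{equation}\label{e:Qsup}
|Q^f|_{\infty,I}+|Q^g|_{\infty,I}\lesssim e^{-cN}+\Delta\;.
\end{equation}
For $\phi=\tilde f(X_s,\cdot)$ we also have $|\phi|_{\CC^2}\lesssim1$. If $r$ and $r+\tau$ lie
in $I$ and $\tau>0$, then \eqref{e:sg1} and \eqref{e:sg2} yield
\begin{align}
|Q^f_{r+\tau}-Q^f_r|&\lesssim|\phi_{r+\tau-s}-\phi_{r-s}|_\infty
+\Delta\int_s^r|\phi_{r+\tau-v}-\phi_{r-v}|_{\CC^2}\,dv
+\Delta\int_0^\tau|\phi_v|_{\CC^2}\,dv\notag\\
&\lesssim\sqrt\tau\,(e^{-cN}+\Delta)\;.\label{e:Qholder}
\end{align}

\noindent\emph{Step 3: integrating against $b$.}
The increments of $b$ are bounded and $\CF_0$-measurable. By \eqref{e:Duhamel}, the Riemann
sums for $\int_I\tilde f(X_s,Y_r)\,db_r$ and for $\int_IQ^f_r\,db_r$ along any deterministic
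partition thus have the same conditional expectation $\E_s$. These sums are dominated by
multiples of $\xi_I$ and $1+\Delta$ respectively, so they converge in $L^1$. Using Fubini's
theorem for the drift, we conclude that
\[
\E_sZ'_k=\E_s\Bigl(\int_IQ^f_r\,db_r+\eps\int_IQ^g_r\,dr\Bigr)\;.
\]
By \eqref{e:Young}, \eqref{e:Qsup} and \eqref{e:Qholder}, the expression in brackets is
$O(\delta(e^{-cN}+\Delta))$. Together with \eqref{e:freeze}, this proves the lemma.
\end{proof}

\subsection{Summing the blocks}\label{sec:sum}

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
Choose $N=2+\lceil c^{-1}\log(1/\delta)\rceil$, so that $e^{-cN}\le\delta$ and $N\lesssim|\log\eps|$.
Let $J$ be a set of $n\ge1$ consecutive integers in $[1,T/\eps]$. For $k\ge N$, write
\[
Z_k=M_k+\E_{k-N}Z_k\;.
\]
Then $M_k$ is $\CF_{\eps k}$-measurable, $\E_{k-N}M_k=0$ and $\|M_k\|_p\lesssim\delta$.
Along each of the $N$ residue classes modulo $N$, the $M_k$ are therefore martingale differences.
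Burkholder's inequality, $\|\sum M_k\|_p^2\lesssim\sum\|M_k\|_p^2$, bounds the contribution of
each class by a multiple of $\delta\sqrt n$. We bound the conditional expectations by
Lemma~\ref{lem:lag}, and the terms with $k<N$ by Lemma~\ref{lem:block}. This gives
\[
\Bigl\|\sum_{k\in J}Z_k\Bigr\|_p\lesssim N\delta\sqrt n+nN\delta^2+N\delta
\lesssim N\delta\sqrt n\;,
\]
where the last step uses $\delta\sqrt n\le\eps^{\beta-1/2}\sqrt T\le\sqrt T$.

An interval $[s,t]$ is a union of at most $t-s$ consecutive blocks and at most two intervals
of length less than $1$. Hence $\|S_t-S_s\|_p\lesssim N\delta|t-s|^{1/2}$ if $t-s\ge1$.
If $t-s\le1$, Lemma~\ref{lem:block} gives $\|S_t-S_s\|_p\lesssim\delta|t-s|^\beta$.
In both cases $\|S_t-S_s\|_p\lesssim N\delta|t-s|^\alpha$, and the claim follows from
$R^\eps_t=S_{t/\eps}$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
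By Lemma~\ref{lem:coefficients}, $\bar f$, $D\bar f$ and $\bar g$ are bounded and Lipschitz.
A Young equation with such coefficients has a solution for every driver in $\CC^\beta$
\cite[Thm~5.1]{NR}, and Lemma~\ref{lem:stability} with $R=0$ shows that it is unique.

The events $\{|B|_\beta\le K\}$ belong to $\CF_0$ and their probabilities tend to $1$ as
$K\to\infty$. Conditioning on one of them leaves $W$ a Wiener process and preserves
\eqref{e:system}. We may therefore assume that $|B|_\beta\le K$.

Pick $\alpha'\in(\alpha,\beta-\kappa)$ and $p\ge2$ with $1/p<\alpha'-\alpha$.
Proposition~\ref{prop:residual} with exponent $\alpha'$ and Kolmogorov's criterion give
\[
\bigl\||R^\eps|_\alpha\bigr\|_p\lesssim|\log\eps|\,\eps^{\beta-\alpha'}=o(\eps^\kappa)\;.
\]
By the definition of $R^\eps$,
\[
x^\eps_t=x_0+R^\eps_t+\int_0^t\bar f(x^\eps_r)\,dB_r+\int_0^t\bar g(x^\eps_r)\,dr\;.
\]
Lemma~\ref{lem:stability} thus provides a constant $C\ge1$ such that
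$|x^\eps-\bar x|_\alpha\le C|R^\eps|_\alpha$ whenever $|R^\eps|_\alpha\le1$. For $\eps\le1$,
Markov's inequality now yields
\[
\P\bigl(|x^\eps-\bar x|_\alpha>\eps^\kappa\bigr)\le
\P\bigl(|R^\eps|_\alpha>\eps^\kappa/C\bigr)\longrightarrow0\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
Let $\CF_t$ be the completed $\sigma$-algebra generated by the whole path of $B$ and by $W$ up
to time $t$. By independence, $W$ is a Wiener process for this filtration, and the solution
of \eqref{e:system} is still a solution. Choose $\alpha\vee\frac12<\alpha'<\beta<H$ and
$\kappa'$ with $\kappa<\kappa'<\beta-\alpha'$. Almost surely $B\in\CC^\beta$, so
Theorem~\ref{thm:path} gives \eqref{e:rate} for the pair $(\alpha',\kappa')$. Since
$|\cdot|_\alpha\le T^{\alpha'-\alpha}|\cdot|_{\alpha'}$, it also holds for $(\alpha,\kappa)$.
\end{proof}

\end{document}
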